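\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[subsection]{}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Flux potentials and the asymptotic de Sitter conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the asymptotic de Sitter inequality for flux potentials on complex structure moduli spaces. For Calabi--Yau fourfolds with $h$ moduli and fluxes of bounded self-intersection, $|\nabla V|\ge cV/h$ wherever the potential $V$ is small, with an absolute constant $c>0$. For type IIB potentials on Calabi--Yau threefolds, the factor $1/h$ can be removed. For general variations of Hodge structure of fourfold type, local examples show that it cannot.
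\end{abstract}

\section*{Contents}

\noindent Introduction

\noindent \S\ref{s:deg}. Degeneration of the Hodge metric

\noindent \S\ref{s:unif}. Uniform bounds

\noindent \S\ref{s:desc}. Directions of descent

\noindent \S\ref{s:four}. The inequality for fourfolds

\noindent \S\ref{s:three}. The inequality for threefolds

\noindent \S\ref{s:ex}. Potentials of small slope

\noindent References

\section*{Introduction}

\begin{para}
A polarized integral variation of Hodge structure $(H_\Z,Q,F)$ of weight $d$ is of \emph{Calabi--Yau type} if its Hodge types are $(p,d-p)$ with $0\le p\le d$, and $F^d$ has rank one. Take $d=4$, and let $S$ be the base. The main example is the primitive middle cohomology of a family of polarized Calabi--Yau fourfolds.

For a real flat local section $G$, the \emph{flux potential} is
$$V(s,G)=\|G\|_s^2-Q(G,G)=4\|G^{3,1}\|_s^2,$$
where $\|\cdot\|_s$ is the Hodge norm. A \emph{flux} is an integral $G$, and the \emph{tadpole condition} is an upper bound for $Q(G,G)$.

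Let $\Omega$ be a local generator of $F^4$, and put $K=-\log Q(\Omega,\bar\Omega)$. The Weil--Petersson length of a real tangent vector is given by $|v|^2=2\sum K_{i\bar j}v^i\bar v^j$. We put
$$|\nabla V|=\sup\{v(V)\;;\;|v|\le1\},$$
where $G$ is kept flat. This makes sense also when the metric degenerates.
\end{para}

\begin{para}
The de Sitter conjecture of Obied, Ooguri, Spodyneiko and Vafa \cite{OOSV} predicts $|\nabla V|\ge cV$, with $c>0$, for the scalar potentials of string theory. Its asymptotic form \cite{OPSV} concerns the ends of the moduli space. Grimm, Li and Valenzuela \cite{GLV} studied it for flux potentials as a problem in Hodge theory: does the inequality hold in the limits in which $V$ tends to $0$? One asks further whether $c$ can be independent of the family. We answer these questions as follows.
\end{para}

\begin{thm}\label{A}
Consider a variation of Calabi--Yau type of weight $4$ on a smooth complex quasi-projective variety $S$ of dimension $h\ge1$. For every $L$ there is $\ep>0$ such that
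$$|\nabla V(s,G)|\ge \frac{10^{-5}}{h}\,V(s,G)$$
for all $s\in S$ and $G\in H_{\Z,s}$ with $Q(G,G)\le L$ and $V(s,G)<\ep$.
\end{thm}

\begin{thm}\label{B}
Assume moreover that the variation is $H'\otimes H''$, with $H'$ and $H''$ of Calabi--Yau type of weights $3$ and $1$. Then the conclusion of Theorem \ref{A} holds with $10^{-7}$ in place of $10^{-5}/h$.
\end{thm}

This is the case of the type IIB potential \cite{GKP}. There $H'$ is the middle cohomology of a Calabi--Yau threefold, and $H''$ carries the axio-dilaton.

Both theorems are deduced from statements on a product of discs and punctured discs (Theorem \ref{local}). In that setting the order $1/h$ is optimal.

\begin{thm}\label{C}
For every $h\ge3$ there is a variation of Calabi--Yau type of weight $4$ on $(\Delta^*)^h$, with $h^{3,1}=h$ and positive definite Weil--Petersson metric, with the following property. There are a flux $G$ with $Q(G,G)=0$ and a sequence of points of the universal cover, whose images tend to the origin, along which
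$$0<V\to0,\qquad |\nabla V|\le \frac2h\,V.$$
\end{thm}

\begin{para}
The analysis in \cite{GLV} treats limits in two variables, with $V$ replaced by the leading terms supplied by the $\mathrm{SL}(2)$-orbit theorem. Bastian, Grimm and van de Heisteeg \cite{BGH} extracted numerical bounds from such leading terms. Calder\'on-Infante, Ruiz and Valenzuela \cite{CRV} described the slope of a sum of monomials by the convex hull of the exponents, and found that competing terms can give slopes below $\sqrt2$.

Theorems \ref{A} and \ref{B} concern the exact potential in any number of variables, and they are uniform in the flux. When $Q(G,G)>0$, the leading term of $\|G\|^2$ cancels against $Q(G,G)$, so $V$ can be governed by power corrections and exponential corrections. The locus $V=0$ is the subject of the finiteness theorem of Bakker, Grimm, Schnell and Tsimerman \cite{BGST}, which extends that of \cite{CDK}. As in \cite{BGST}, we use the reduction theory of \cite{BKT}.

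The K\"ahler moduli are held fixed throughout, and we make no claim about their stabilization. The examples of Theorem \ref{C} are nilpotent orbits, and we do not claim that they come from compact Calabi--Yau fourfolds. The numerical constants have not been optimized.
\end{para}

\begin{para}
As in proofs of \L ojasiewicz inequalities (cf.\ \cite{Ku}), we start from a definable curve along which the inequality would fail. Its velocity decreases $V$, but may be much too long. We shorten the velocity by changing only those ratios of the moduli which are invisible at the scale of $V$. The length of the new vector is controlled by a system of linear inequalities. The condition $h^{4,0}=1$ forces almost all of these to involve at most two variables.

Section \ref{s:deg} describes the Hodge metric in terms of ratios, and Section \ref{s:unif} gives three bounds with absolute constants. The descent vector is constructed in Section \ref{s:desc}. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections \ref{s:four}, \ref{s:three} and \ref{s:ex}.
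\end{para}

\section{Degeneration of the Hodge metric}\label{s:deg}

\begin{para}\label{setting}
Until the end of Section \ref{s:three}, we consider a variation of Calabi--Yau type of weight $4$ on $(\Delta^*)^n\times\Delta^{h-n}$, with unipotent monodromies $\exp N_1,\dots,\exp N_n$. We allow $n=0$. Let
$$\Phi:\mathfrak H^n\times\Delta^{h-n}\to D$$
be the lifted period map, where $\mathfrak H$ is the upper half plane. Write points as $s=(z,w)$, with $z_j=x_j+iy_j$ and $q_j=e^{2\pi iz_j}$. For $y_*\ge1$ large and $r_*<1$ small, let
$$\Sigma=\{0\le x_j\le1,\quad y_1\ge\dots\ge y_n\ge y_*,\quad |w_i|\le r_*\}.$$
With $y_{n+1}=1$, put
$$u_k=\log(y_k/y_{k+1}),\qquad \rho_k=e^{-u_k/2}\qquad(1\le k\le n).$$
We use $(u,x,w)$ or $(\rho,x,w)$ as coordinates. Allowing $\rho_k=0$ gives a compact manifold with corners $\overline\Sigma$.

Let $B_s$ be the Hodge inner product on $H_\R$. Let $W^k$ be the monodromy filtration of $N_1+\dots+N_k$, centered at $0$.
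\end{para}

\begin{para}\label{known}
We use the following known results.

(a) (\cite{CKS}, Theorem 4.20.) There is a real representation of $\mathrm{SL}(2)^n$ on $(H_\R,Q)$, with standard semisimple elements $Y_1,\dots,Y_n$, such that $Y^k=Y_1+\dots+Y_k$ splits $W^k$. Each $N_j$ preserves every $W^k$, and lowers it by $2$ if $k\ge j$. The limit filtration is $g\hat F$, where $g\in\mathrm{Aut}(H_\C,Q)$ commutes with all $N_j$, and $\hat F$ is stable under all $Y_j$. At a suitable point of $D$, the isotypic components are real Hodge substructures, and each factor $\mathfrak{sl}(2,\C)$ has a non-zero nilpotent element acting with type $(-1,1)$.

Write $H_\R=\bigoplus_{\ell\in\Lambda}H_\ell$ for the decomposition into non-zero joint eigenspaces of the $Y_j$, so that $\Lambda\subset\Z^n$. Put $y^\ell=\prod y_j^{\ell_j}$, and let $t=t(y)$ act on $H_\ell$ by $y^{\ell/2}$.

(b) (\cite{CK}, Section 2.) On $\Sigma$,
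$$\Phi(z,w)=\exp\Bigl(\sum z_jN_j\Bigr)\exp(\Gamma(q,w))\,g\hat F,$$
where $\Gamma$ is holomorphic near the origin and $[N_j,\Gamma]=0$ on $q_j=0$.

(c) (\cite{CKS}, Theorem 5.21; \cite{Ka}, 3.4.) Define $\tilde B_s$ by $B_s(a,b)=\tilde B_s(ta,tb)$. For $s\in\Sigma$, the forms $\tilde B_s$ stay in a compact set of inner products. Equivalently, $\|a\|_s^2\asymp\sum_\ell y^\ell|a_\ell|^2$ for a fixed norm $|\cdot|$.

(d) (\cite{BKT}, Theorem 1.5 and its proof in Section 4.) There are a constant $C$ and finitely many ordered bases of $H_\Q$ such that, for each $s\in\Sigma$, one of these bases $(e_i)$ is \emph{reduced}:
$$\|e_i\|\le C\|e_j\|\ \ (i<j),\qquad |B(e_i,e_j)|\le C\|e_i\|^2\ \ (\text{all }i,j),$$
$$\prod_i\|e_i\|^2\le C\det(B(e_i,e_j)).$$
The last condition implies $\|\sum c_ie_i\|^2\asymp\sum c_i^2\|e_i\|^2$.

In (c) and (d), the parameters $w$ are included by treating them as punctured coordinates with trivial monodromy and using continuity.

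By (b), the map $s\mapsto B_s$ on $\Sigma$ is definable in $\R_{\mathrm{an},\exp}$, which is o-minimal \cite{DM}. Definability will always refer to this structure.
\end{para}

\begin{prop}\label{smooth}
$(1)$ $\tilde B$ extends to a $C^\infty$ family of inner products on $\overline\Sigma$.

$(2)$ On the face $\rho_k=0$, the operator $Y^k$ is self-adjoint for $\tilde B$.
\end{prop}

\begin{proof}
(1) $\tilde B$ is the Hodge inner product of $t\Phi=A\hat F$, where
\begin{equation}\label{eqA}
A=\exp\Bigl(\sum z_j\Ad(t)N_j\Bigr)\exp(\Ad(t)\Gamma)\,\Ad(t)g.
\end{equation}
By (c), $t\Phi$ stays in a compact subset of $D$. So it suffices to show that $A$ is smooth on $\overline\Sigma$.

An endomorphism of weights $\sigma_k$ for the $Y^k$ is multiplied by $\prod\rho_k^{-\sigma_k}$ under $\Ad(t)$. Also $y_j^{-1}=\prod_{k\ge j}\rho_k^2$. By (a), it follows that $y_j\Ad(t)N_j$, $\Ad(t)N_j$ and $\Ad(t)g$ are polynomials in $\rho$. (For the first of these, compare \cite{KNU}, Theorem 4.2.)

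Let $\Gamma^{(j)}$ be obtained from $\Gamma$ by putting $q_1=\dots=q_j=0$. Then
$$\Gamma=\Gamma^{(n)}+\sum_{j=1}^n(\Gamma^{(j-1)}-\Gamma^{(j)}).$$
The first term preserves every $W^k$. The $j$-th term of the sum is divisible by $q_j$, depends only on $q_j,\dots,q_n,w$, and preserves $W^k$ for $k<j$. After applying $\Ad(t)$ to it, negative powers of $\rho_k$ occur only for $k\ge j$. The product of $q_j$ with such powers, and each derivative of this product, is $O(y_j^Ne^{-2\pi y_j})$ for some $N$. Hence this term is smooth on $\overline\Sigma$, and vanishes on $\rho_k=0$ for $k\ge j$.

(2) For fixed $a,b\in H_\R$, expansion in a reduced basis gives $|B(a,b)|\le C_{a,b}\|a\|^2$ on $\Sigma$. If $a\in H_\ell$ and $b\in H_{\ell'}$, this gives $\tilde B(a,b)=O(y^{(\ell-\ell')/2})$. Suppose that $a$ has smaller $Y^k$-weight than $b$. Then the bound tends to $0$ as $\rho_k\to0$ with the other coordinates fixed. So the eigenspaces of $Y^k$ are orthogonal on the face.
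\end{proof}

\begin{para}
Since $\partial/\partial u_k=-\frac12\rho_k\,\partial/\partial\rho_k$, Proposition \ref{smooth} gives
\begin{equation}\label{eqrho}
\partial\tilde B/\partial u_k=O(\rho_k),\qquad \|Y^k-(Y^k)^*\|=O(\rho_k).
\end{equation}
Here the adjoint and the operator norm may be taken for $B_s$, because $Y^k$ commutes with $t$.

For a real tangent vector $v$, put $\xi_j=v(\log y_j)$ and $Y_v=\sum_k v(u_k)Y^k$. Then $Y_v$ acts on $H_\ell$ by $\ell(\xi)=\sum\ell_j\xi_j$, and
\begin{equation}\label{eqder}
v(B)(a,b)=v(\tilde B)(ta,tb)+\tfrac12B(Y_va,b)+\tfrac12B(a,Y_vb).
\end{equation}
\end{para}

\section{Uniform bounds}\label{s:unif}

The constants in Section \ref{s:deg} depend on the variation. They will affect only $\ep$. The constants in the gradient inequalities come from this section.

\begin{para}
Let $J\subset\{1,\dots,n\}$ have at most four elements. We call a linear form $\ell\in\Z^n$ \emph{short} if $\sum|\ell_j|\le2$. We call it \emph{$J$-admissible} if it is short, or if it is supported on $J$ and $\sum|\ell_j|\le4$.
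\end{para}

\begin{lem}\label{weights}
There is such a $J$ for which all elements of $\Lambda$ are $J$-admissible.
\end{lem}

\begin{proof}
Consider the isotypic component of $\bigotimes_j\mathrm{Sym}^{a_j}$, and put $a=\sum a_j$. Its weights satisfy $|\ell_j|\le a_j$. The sum of the nilpotent elements of type $(-1,1)$ in \ref{known} (a) has non-zero $a$-th power on it. Hence $a\le4$. If $a\ge3$, the component meets $H^{4,0}$ or $H^{0,4}$, and so it contains both, being real. Thus at most one component has $a\ge3$. Let $J$ be the support of its $(a_j)$, or the empty set if there is none.
\end{proof}

\begin{lem}\label{linear}
Consider a finite solvable system of equations $\ell(\xi)=b$ and inequalities $\ell(\xi)\le b$ in $\xi\in\R^n$, with $J$-admissible left sides. Regard a condition with left side $\pm\xi_i\pm\xi_j$ $(i\ne j)$ as an edge from $i$ to $j$ of length $|b|$. Suppose that every $|b|$, and the length of every path without repeated vertices, is at most $\beta$. Then there is a solution with $\max|\xi_j|\le3329\beta$.
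\end{lem}

\begin{proof}
Cut a minimal face of the set of solutions by coordinate hyperplanes. This gives a solution $\xi$ determined by $n$ independent equations, each of which is $\xi_j=0$ or one of the given conditions with equality.

Choose a spanning forest of the graph formed by the edges among these equations. On each component, $\xi_j=\pm p+r_j$, where $p$ is the value at a chosen root and $|r_j|\le\beta$. The remaining equations form a non-singular square system in the parameters $p$.

A remaining short equation involves one parameter, with coefficient $\pm1$ or $\pm2$. It gives $|p|\le2\beta$, hence $|\xi_j|\le3\beta$ on that component.

The other equations are independent and supported on $J$, so there are at most four of them. They determine the other parameters through a non-singular integer matrix. The absolute values in each row have sum at most $4$, and the right sides are at most $13\beta$ in absolute value. The cofactors are therefore at most $4^3$, and $|p|\le4\cdot4^3\cdot13\beta=3328\beta$.
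\end{proof}

For a tangent vector $v$ of $\mathfrak H^n\times\Delta^{h-n}$, let $|v|_P$ be the maximum of the Poincar\'e lengths, in curvature $-1$, of its components. The next lemma is a form of the Ahlfors--Schwarz lemma whose constant does not depend on the rank.

\begin{lem}\label{schwarz}
We have $|v|\le\sqrt{10}\,|v|_P$.
\end{lem}

\begin{proof}
Restricting to a holomorphic disc which realizes $|v|_P$, we may assume that the base is the unit disc, with coordinate $\zeta$. By exhaustion we may assume that the variation extends past the boundary.

Let $\theta$ be the Higgs field evaluated on $\partial/\partial\zeta$. Put $\sigma_k=\theta^k\Omega$ and $\lambda_k=\|\sigma_k\|^2/\|\sigma_{k-1}\|^2$. Then $\lambda_1=K_{\zeta\bar\zeta}$ and $\sigma_5=0$. Griffiths' curvature formula (\cite{Sc}, Section 7) gives, where $\sigma_k\ne0$,
$$\partial\bar\partial\log\|\sigma_k\|^2\ge\frac{\|\theta^*\sigma_k\|^2-\|\theta\sigma_k\|^2}{\|\sigma_k\|^2}\ge\lambda_k-\lambda_{k+1}\qquad(k\ge1).$$
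Also $\partial\bar\partial\log\|\sigma_0\|^2=-\lambda_1\le0$.

Put $\mu=(1-|\zeta|^2)^{-2}$, so that $\partial\bar\partial\log\mu=2\mu$. Let $(c_1,\dots,c_5)=(20,18,14,8,0)$. Let $m$ be the maximum, over the disc and over $1\le k\le4$, of
$$\Bigl(\frac{\|\sigma_k\|^2}{c_1\cdots c_k\,\mu^k\|\sigma_0\|^2}\Bigr)^{1/k}.$$
If $m>0$, it is attained at an interior point for some $k$. There $\lambda_k\ge mc_k\mu$ and $\lambda_{k+1}\le mc_{k+1}\mu$, and the maximum principle gives
$$0\ge\lambda_k-\lambda_{k+1}-2k\mu\ge2k(m-1)\mu.$$
So $m\le1$, and $\lambda_1\le20\mu$. This is the assertion.
\end{proof}

\section{Directions of descent}\label{s:desc}

\begin{para}\label{data}
Fix one of the bases $(e_i)$ of \ref{known} (d), and let $\Sigma'\subset\Sigma$ be the definable set on which it is reduced. Fix $m\ge0$, put $I=\sum_{i\le m}\R e_i$, and fix $G_0\in H_\R$. We assume
$$Q(I,I)=Q(I,G_0)=0.$$
Let $G'(s)$ be the element of $G_0+I$ which is $B_s$-orthogonal to $I$.

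The coordinates of $G'(s)$ are bounded on $\Sigma'$. Indeed, if $G_0-G'=\sum_{j\le m}c_je_j$, then
$$\sum_{j\le m} B(e_i,e_j)c_j=B(e_i,G_0)\qquad(i\le m).$$
After the $i$-th equation is divided by $\|e_i\|^2$, all coefficients are bounded and the determinant is bounded away from $0$.

Note that $Q(G',G')=Q(G_0,G_0)$. Define non-negative definable functions
$$E(s)=V(s,G'(s)),\qquad f(s)=E(s)+\sum_{i\le m}\|e_i\|_s^2.$$
\end{para}

\begin{prop}\label{descent}
Let $M=10^4h$. If $s\in\Sigma'$ and $f(s)>0$ is sufficiently small, there is a tangent vector $v$ at $s$ with $|v|_P\le M$ such that, for all $X\in I$,

$(1)$ $v(B)(G',G')\le-E+\frac18f$,

$(2)$ $|v(B)(X,G')|\le\frac18\sqrt f\,\|X\|$,

$(3)$ $v(B)(X,X)\le-\frac78\|X\|^2$.
\end{prop}

The proof occupies \ref{curve}--\ref{three}.

\begin{para}\label{curve}
The set of points of $\Sigma'$ at which no such $v$ exists is definable. Suppose that $f$ takes arbitrarily small positive values on it. By definable choice, it contains a definable $C^1$ curve $\gamma(\tau)$, $\tau\gg0$, with
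$$f(\gamma(\tau))=e^{-\tau}.$$
We shall construct $v$ at $\gamma(\tau)$ for large $\tau$, which is a contradiction. All limits below are for $\tau\to\infty$, and a dot denotes $d/d\tau$.

If $\varphi(\tau)$ is definable, then $\dot\varphi$ has a limit in $[-\infty,\infty]$, and $\varphi/\tau$ has the same limit. In particular, a bounded definable function has derivative tending to $0$. Applying this to $\varphi/f$, we get
\begin{equation}\label{eqhardy}
\varphi=O(f)\quad\Longrightarrow\quad\dot\varphi=-\varphi+o(f).
\end{equation}

Put $\xi^0_j=\dot y_j/y_j$. For $\ell\in\Z^n$ let
$$\alpha(\ell)=\lim\ell(\xi^0)=\lim\tau^{-1}\log y^\ell.$$
Call $\ell$ \emph{slow} if $|\alpha(\ell)|<3$, and \emph{negligible} if $\alpha(\ell)\le-3$. In the latter case $y^{\ell/2}=o(f)$, and (\ref{eqhardy}) gives
\begin{equation}\label{eqneg}
(1+|\ell(\xi^0)|)\,y^{\ell/2}=o(f).
\end{equation}
We have $\rho_k=y^{\ell/2}$ for the form $\ell(\xi)=\xi_{k+1}-\xi_k$, where $\xi_{n+1}=0$. We call $\rho_k$ slow or negligible according as this form is. One of the two holds, since $\rho_k\le1$.
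\end{para}

\begin{para}\label{choice}
For large $\tau$, consider the following conditions on $\xi\in\R^n$.

(i) $\ell(\xi)=\ell(\xi^0)$ for all slow $\ell\in\Lambda$.

(ii) $\ell(\xi)\le-1$ for all negligible $\ell\in\Lambda$.

(iii) $\xi_k-\xi_{k+1}=\dot u_k$ whenever $\rho_k$ is slow.

\noindent They are satisfied by $\xi^0$, and their right sides have absolute value at most $3$. By Lemmas \ref{weights} and \ref{linear} with $\beta=3n$, there is a solution with $\max|\xi_j|\le9987n$.

Define $v$ by
$$v(\log y_j)=\xi_j,\qquad v(x)=\dot x,\qquad v(w)=\dot w.$$
Since $\dot x$ and $\dot w$ tend to $0$, we have $|v|_P\le M$ for large $\tau$. Write
$$v-\dot\gamma=\sum_k b_k\,\partial/\partial u_k,\qquad Z=\sum_k b_kY^k.$$
By (iii), $b_k=0$ if $\rho_k$ is slow. By (\ref{eqneg}), $b_k\rho_k=o(f)$ if $\rho_k$ is negligible.
\end{para}

\begin{para}\label{onetwo}
We prove (1) and (2) of Proposition \ref{descent}.

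For $i\le m$ we have $\|e_i\|^2\le f$. So \ref{known} (c) shows
$$I\subset H^-:=\bigoplus_{\alpha(\ell)\le-1}H_\ell.$$
The norm $\|G'\|^2=Q(G_0,G_0)+E$ is bounded, and $G_0-G'$ is an element of $I$ with bounded coordinates. Hence $\|G_0\|$ is bounded. By \ref{known} (c) again, $G_0$, and therefore $G'$, has only slow and negligible components.

On $H_\ell$, the operator $Z$ is the scalar $\ell(\xi)-\ell(\xi^0)$. It kills the slow components of $G'$ by (i). Since $G'$ has bounded coordinates, (\ref{eqneg}) gives $\|ZG'\|=o(f)$. By (\ref{eqder}), for $a\in H_\R$,
\begin{equation}\label{eqerr}
\begin{split}
(v-\dot\gamma)(B)(a,G')={}&B(a,ZG')+\sum_kb_k\frac{\partial\tilde B}{\partial u_k}(ta,tG')\\
&+\frac12\sum_kb_kB\bigl(a,((Y^k)^*-Y^k)G'\bigr).
\end{split}
\end{equation}
By (\ref{eqrho}) and \ref{choice}, this is $o(f)\|a\|$, uniformly in $a$. Thus we may replace $v$ by $\dot\gamma$.

The vector $\dot G'$ lies in $I$, which is orthogonal to $G'$. Hence, by (\ref{eqhardy}),
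$$\dot\gamma(B)(G',G')=\dot E=-E+o(f).$$
This proves (1). The coordinates of $\dot G'$ tend to $0$, so $\|\dot G'\|=o(\sqrt f)$. Differentiating $B(X,G')=0$ for fixed $X\in I$ gives
$$\dot\gamma(B)(X,G')=-B(X,\dot G')=o(\sqrt f)\|X\|.$$
This proves (2).
\end{para}

\begin{para}\label{three}
We prove (3). The function $\tilde B\circ\gamma$ is bounded and definable, so its derivative tends to $0$. Since $b_k\rho_k\to0$, (\ref{eqrho}) gives $v(\tilde B)\to0$.

The coefficients $v(u_k)$ of $Y_v$ are bounded. For each $k$, either $\rho_k\to0$, or $u_k$ is bounded and $v(u_k)=\dot u_k\to0$. By (\ref{eqrho}), $\|Y_v-Y_v^*\|\to0$.

The operator $Y_v$ is bounded and preserves $H^-$. By (i) and (ii), its eigenvalues on $H^-$ are at most $-1+o(1)$. Its restriction to $H^-$ differs from its self-adjoint part by $o(1)$. By continuity of eigenvalues, the same bound holds for that self-adjoint part. Now (\ref{eqder}) gives
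$$v(B)(X,X)\le(-1+o(1))\|X\|^2$$
uniformly for $X\in H^-$. This finishes the proof of Proposition \ref{descent}.
\end{para}

\section{The inequality for fourfolds}\label{s:four}

\begin{thm}\label{local}
In the situation of \ref{setting}, let $M$ be a constant for which Proposition \ref{descent} holds for all data as in \ref{data}. For every $L$ there is $\ep>0$ such that
$$|\nabla V(s,G)|\ge\frac{V(s,G)}{2\sqrt{10}\,M}$$
for all $s\in\Sigma$ and $G\in H_\Z$ with $Q(G,G)\le L$ and $V(s,G)<\ep$.
\end{thm}

\begin{proof}
Otherwise there is a sequence of pairs $(s,G)$ which violate the inequality, with $Q(G,G)\le L$ and $0<V\to0$. Along it, $\|G\|^2=Q(G,G)+V$ is bounded.

Passing to a subsequence, we may assume that one basis $(e_i)$ is reduced at all the points $s$. Write $G=\sum G_ie_i$. The $G_i$ are rational with bounded denominators. Let $m$ be the largest index for which $G_m$ is unbounded, and let $m=0$ if there is none. Passing to a further subsequence, we may assume that $G_0:=\sum_{i>m}G_ie_i$ is constant, and that $|G_m|\to\infty$ if $m>0$.

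Let $I=\sum_{i\le m}\R e_i$, and write $G=G'+X$ with $X\in I$ and $G'$ orthogonal to $I$. The argument in \ref{data} shows that $G'$ has bounded coordinates; it did not use the condition on $Q$. If $m>0$, the $m$-th coordinate of $X$ therefore tends to infinity. As the basis is reduced,
\begin{equation}\label{eqshort}
\sum_{i\le m}\|e_i\|^2=o(\|X\|^2).
\end{equation}
In particular $\|e_i\|\to0$ for $i\le m$.

We have $|Q(a,b)|\le\|a\|\|b\|$. For $i,j\le m$, the numbers $Q(e_i,e_j)$ and $Q(e_i,G)$ thus tend to $0$. They have bounded denominators, so they eventually vanish. We are now in the situation of \ref{data}, and
$$V=E+\|X\|^2.$$
By (\ref{eqshort}), eventually $0<f\le V$. (If $m=0$, then $f=E=V$.)

Take $v$ as in Proposition \ref{descent}. Then
$$v(V)=v(B)(G,G)\le-E+\tfrac18f+\tfrac14\sqrt f\,\|X\|-\tfrac78\|X\|^2\le-\tfrac12V.$$
By Lemma \ref{schwarz}, $|v|\le\sqrt{10}\,M$. This is a contradiction.
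\end{proof}

\begin{para}\label{global}
We prove Theorem \ref{A}. Choose a smooth compactification of $S$ with normal crossing boundary. The local monodromies are quasi-unipotent. They become unipotent after taking roots of the local coordinates, which changes neither $V$ nor $|\nabla V|$.

Using all orderings of the coordinates, and compactness, we cover $S$ by the images of finitely many sets $\Sigma$. Apply Theorem \ref{local} to each of them with $M=10^4h$. Since $2\sqrt{10}\,M<10^5h$, the theorem follows.
\end{para}

\section{The inequality for threefolds}\label{s:three}

In this section $H=H'\otimes H''$ as in Theorem \ref{B}, with unipotent monodromy on both factors. The factor $h$ in Proposition \ref{descent} came from the chain of conditions \ref{choice} (iii). We show that most of these conditions can be dropped.

\begin{para}\label{tensor}
The representation in \ref{known} (a) is the tensor product of those for $H'$ and $H''$. As in Lemma \ref{weights}, at most one isotypic component of $H'$ has $\sum a_j\ge2$, and for it $\sum a_j\le3$. At most one factor $\mathrm{SL}(2)$ acts non-trivially on $H''$, which has rank two.

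Let $J$ consist of the indices occurring in these two places. Then $|J|\le4$, all weights are $J$-admissible, and a weight not supported on $J$ has the form
\begin{equation}\label{eqstar}
\pm\xi_i\quad\text{or}\quad\pm\xi_i\pm\xi_j\qquad(i\notin J,\ j\in J).
\end{equation}
Put $y_0=\infty$, $\rho_0=0$ and $Y^0=0$.
\end{para}

\begin{lem}\label{far}
Let $0\le i<k$ and $k+1<i'\le n+1$. Assume that $J$ contains no $j$ with $i<j<i'$, and that $a\in H_\R$ is killed by $Y_j$ for all such $j$. Then, with adjoints taken for $\tilde B$, both
$$\frac{\partial\tilde B}{\partial u_k}(\,\cdot\,,a)\quad\text{and}\quad((Y^k)^*-Y^k)a$$
are $O\bigl((y_k/y_i)^{1/2}+(y_{i'}/y_{k+1})^{1/2}\bigr)|a|$.
\end{lem}

\begin{proof}
We first show that both expressions vanish on the face $\rho_p=\rho_{p'}=0$ of $\overline\Sigma$, whenever $i\le p<k<p'<i'$.

By (\ref{eqstar}), $T=Y^{p'}-Y^p$ has eigenvalues in $\{0,\pm1\}$, and its kernel $H^0$ is killed by every $Y_j$ with $p<j\le p'$. Note that $a\in H^0$. Let $H^1$ be the sum of the other eigenspaces.

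On the face, the only components in (\ref{eqA}) which survive are those in which $\rho_p$ and $\rho_{p'}$ have exponent $0$, and which contain no $q_j$ with $j\le p'$. Those coming from $y_j\Ad(t)N_j$ with $p<j\le p'$ have $T$-weight $-2$, so they kill $H^0$ and preserve $H^1$. All others commute with $T$. On $H^0$ we have $Y^p=Y^k=Y^{p'}$, so the restrictions of these other components to $H^0$ do not involve $\rho_k$.

Thus $A\hat F$ is a direct sum of Hodge structures on $H^0$ and $H^1$. These are orthogonal, and the first does not depend on $\rho_k$. This gives the vanishing of the first expression. The second vanishes because $Y^k$ preserves both summands and agrees on $H^0$ with $Y^{p'}$, which is self-adjoint by Proposition \ref{smooth} (2).

Let $\varphi$ be either expression; it is smooth on $\overline\Sigma$. Put $\Pi_1=\rho_i\cdots\rho_{k-1}$ and $\Pi_2=\rho_{k+1}\cdots\rho_{i'-1}$. Where a factor of $\Pi_1$ is zero, $\varphi$ vanishes with each factor of $\Pi_2$, so it is $O(\Pi_2)$. This settles the case $i=0$. If $i>0$, form the alternating sum of the functions obtained from $\varphi$ by setting a subset of the factors of $\Pi_1$ equal to zero. This sum is $O(\Pi_1)$, and each of its terms other than $\varphi$ is $O(\Pi_2)$. Hence $\varphi=O(\Pi_1+\Pi_2)$.
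\end{proof}

\begin{prop}\label{descent3}
For $H=H'\otimes H''$, Proposition \ref{descent} holds with $M=250000$.
\end{prop}

\begin{proof}
Take $\gamma$ as in \ref{curve}. For $1\le i,j\le n+1$, define a pseudo-distance
$$d(i,j)=\lim\tau^{-1}|\log(y_i/y_j)|\in[0,\infty].$$
Put $J^+=J\cup\{n+1\}$. Call $i$ \emph{near} if $d(i,J^+)<3$. By (\ref{eqstar}), every slow weight in $\Lambda$ is supported on near indices. Call a slow $\rho_k$ \emph{free} if both $k$ and $k+1$ have distance at least $3$ from every near index.

In \ref{choice}, keep (i) and (ii), and replace (iii) by the following conditions.

(iv) $\xi_i-\xi_j=\xi^0_i-\xi^0_j$ whenever $j\in J^+$ and $d(i,j)<9$.

(v) $\xi_k-\xi_{k+1}=\dot u_k$ whenever $u_k$ is bounded.

\noindent The system is still satisfied by $\xi^0$. The edges from (v) have total length $o(1)$. Every other edge has an end in $J$ and has length at most $9$, and a path without repeated vertices contains at most eight of them. Lemma \ref{linear} applies with $\beta=73$. The resulting $v$ has $|v|_P\le250000$.

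If $\rho_k$ is slow and not free, then $k$ and $k+1$ are at distance less than $9$ from one element of $J^+$. So $b_k=0$ by (iv). It remains to check that the free $\rho_k$ do not affect \ref{onetwo} and \ref{three}.

Let $\rho_k$ be free. Then $b_k$ is bounded, and by (v) it is zero unless $\rho_k\to0$. Hence \ref{three} is unchanged.

For \ref{onetwo}, let $i<k$ and $i'>k+1$ be the closest near indices on the two sides, with $i=0$ if there is none below $k$. The factor in Lemma \ref{far} is $o(f)$. That lemma applies to $tG'_\ell$ for each slow $\ell$, and these vectors are bounded. The negligible components of $G'$ have norm $o(f)$. Thus the $k$-th terms in (\ref{eqerr}) are again $o(f)\|a\|$, and the rest of \ref{onetwo} is unchanged.
\end{proof}

\begin{para}
Theorem \ref{B} follows from Proposition \ref{descent3} and Theorem \ref{local} as in \ref{global}, since $2\sqrt{10}\cdot250000<10^7$.
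\end{para}

\section{Potentials of small slope}\label{s:ex}

We prove Theorem \ref{C}. The potential will be comparable to a sum of successive ratios $y_k/y_{k-1}$, in which only $y_1$ costs an appreciable Weil--Petersson distance. This is the competition of terms observed in \cite{CRV}, arranged in a chain as in clockwork models \cite{KR}.

\begin{para}\label{algebra}
Let $h\ge3$, and put
$$P(y)=y_1^4-2\sum_{k=2}^hy_{k-1}y_k^3+y_h^4.$$
Let $H_\Q=\bigoplus_{p=0}^4\mathcal A^p$ be the graded Poincar\'e duality algebra generated by $D_1,\dots,D_h\in\mathcal A^1$, with $\int(y\cdot D)^4=P(y)$. Put $Q(a,b)=(-1)^p\int ab$ for $a\in\mathcal A^p$, and
$$F^p(z)=e^{z\cdot D}\bigoplus_{i\le4-p}\mathcal A^i_\C.$$
This family is horizontal. The line $F^4$ is generated by $\Omega=e^{z\cdot D}$, and $Q(\Omega,\bar\Omega)=\frac23P(y)$.

Let $\delta<\frac12$ and $\eta$ be positive rational numbers. Let $\mathcal C$ be the open simplicial cone defined by
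$$y_k<\eta y_{k-1}\quad(2\le k\le h-1),\qquad\delta y_{h-1}<y_h<(1-\delta)y_{h-1}.$$
We shall choose $\delta$ in \ref{min}, depending only on $h$. Then $\eta$ is taken small in terms of $h$ and $\delta$. Put
$$p_1=y_1^2,\qquad p_k=y_{k-1}y_k\quad(2\le k\le h-1),\qquad p_h=y_h(y_{h-1}-y_h).$$
The non-zero second derivatives of $P$ are
$$P_{11}=12p_1,\qquad P_{kk}=-12p_k,\qquad P_{k-1,k}=-6y_k^2\qquad(k\ge2).$$
As $\eta\to0$, the following limits hold uniformly on $\mathcal C$, for $k\ge2$:
\begin{equation}\label{eqlim}
\frac P{y_1^4}\to1,\qquad\frac{P_{k-1,k}}{\sqrt{p_{k-1}p_k}}\to0,\qquad\frac{P_1}{\sqrt{Pp_1}}\to4,\qquad\frac{P_k}{\sqrt{Pp_k}}\to0.
\end{equation}
\end{para}

\begin{lem}\label{polar}
For small $\eta$ and $y\in\mathcal C$, the filtration $F(x+iy)$ is a Hodge structure polarized by $Q$, with $h^{3,1}=h$. The matrix $(K_{i\bar j})$ is comparable, with absolute constants, to the diagonal matrix with entries $p_k/P$. Moreover $|\nabla\log P|=\sqrt8$.
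\end{lem}

\begin{proof}
By (\ref{eqlim}), $P>0$ and its Hessian has signature $(1,h-1)$. These are the Hodge--Riemann relations for $y\cdot D$ in degrees $0$ and $1$.

The space $\mathcal A^2$ is the orthogonal sum of the positive line spanned by $D_1^2$ and the $h-1$ planes spanned by $D_{k-1}D_k$ and $D_k^2$. Each of these planes has signature $(1,1)$. The subspace $(y\cdot D)\mathcal A^1$ is non-degenerate and already has $h-1$ negative directions. So its orthogonal complement is positive definite, which is the relation in degree $2$.

The Lefschetz decomposition now expresses $F(iy)$ as an orthogonal sum of Tate twists of symmetric powers of the standard polarized Hodge structure of weight one. Since $e^{x\cdot D}$ is a real isometry, the first assertion follows.

We have $K_{i\bar j}=\frac14(P_iP_j/P^2-P_{ij}/P)$. By (\ref{eqlim}), the matrix $PK_{i\bar j}/\sqrt{p_ip_j}$ tends to $\mathrm{diag}(1,3,\dots,3)$. Finally, Euler's identity gives $\sum K^{i\bar j}K_iK_{\bar j}=4$, and hence $|\nabla\log P|^2=8$.
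\end{proof}

Choose a lattice on which $Q$ is integral. Choose sufficiently divisible integral generators of the rays of $\mathcal C$, and let $N_1,\dots,N_h$ be the corresponding multiplication operators. We obtain a variation of Calabi--Yau type on $(\Delta^*)^h$, with universal cover $\R^h+i\mathcal C$.

\begin{para}
We have $\int D_{k-1}D_k(z\cdot D)^2=-z_k^2/2$. Hence there is $G\in H_\Q$, the sum of a multiple of $\sum_{k=2}^{h-1}D_{k-1}D_k$ and an element of $\mathcal A^3$, such that
$$W(z):=Q(G,\Omega)=z_2^2+\dots+z_{h-1}^2+z_h.$$
All products $D_{k-1}D_kD_{l-1}D_l$ vanish, so $Q(G,G)=0$. Scaling $G$ does not change $|\nabla V|/V$, so we may make it integral at the end.

Put $\mathcal D_iW=\partial_iW+K_iW$. Then
$$V=\frac6P\sum K^{i\bar j}\mathcal D_iW\,\overline{\mathcal D_jW},\qquad V=\|G\|^2\ge2\|G^{4,0}\|^2=\frac{3|W|^2}P.$$
Using $\sum K^{i\bar j}K_iK_{\bar j}=4$ and Lemma \ref{polar}, we obtain
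\begin{equation}\label{eqV}
V\asymp\frac{|W|^2}P+\sum_{k=2}^{h-1}\frac{|z_k|^2}{y_{k-1}y_k}+\frac1{p_h}.
\end{equation}
The constants here and below depend only on $h$.

Put $r=y_h/y_{h-1}$ and $\kappa=1/(4h-6)$. By (\ref{eqV}), for all $x$,
\begin{equation}\label{eqlow}
\frac{y_k}{y_{k-1}}\le CV\quad(2\le k\le h-1),\qquad\frac1{r(1-r)y_{h-1}^2}\le CV.
\end{equation}
Multiplying the squares of the first inequalities by the last one gives
\begin{equation}\label{eqlow2}
V\ge c\,(r(1-r))^{-2\kappa}P^{-\kappa}.
\end{equation}

Conversely, for large $T$ consider the point given by
$$x=0,\qquad y_{h-1}=2y_h=T,\qquad y_{k-1}=T^2y_k\quad(2\le k\le h-1).$$
There $y_1=T^{2h-3}$, and (\ref{eqV}) gives $V\asymp T^{-2}\asymp P^{-\kappa}$.
\end{para}

\begin{para}\label{min}
Since $h\ge3$, we can fix $\kappa'$ with $\kappa<\kappa'<1/(\sqrt2\,h)$. For large $R$, put
$$\varphi_R=\log V+\kappa'\log(R+P).$$
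At the point just described with $P=R$, we have $\varphi_R\le(\kappa'-\kappa)\log R+C_0$. Let $U_R$ be the set on which
$$\varphi_R\le(\kappa'-\kappa)\log R+C_0+1.$$
On $U_R$ we have $V=O(R^{-\kappa})$. By (\ref{eqlow2}),
$$\varphi_R\ge(\kappa'-\kappa)\log(R+P)-2\kappa\log(r(1-r))+\log c.$$
Hence $P=O(R)$ and $r(1-r)\ge c_1$ on $U_R$, where $c_1>0$ depends only on $h$. We choose $\delta<c_1/2$. For large $R$, these bounds and (\ref{eqlow}) show that the projection of $U_R$ to the $y$-space is relatively compact in $\mathcal C$.

For small $\lambda>0$, the function $\varphi_R+\lambda\sqrt{1+|x|^2}$ therefore attains its minimum at a point of $U_R$. The Weil--Petersson metric is positive definite and independent of $x$. So at this point, with $R$ fixed and $\lambda\to0$,
$$|\nabla\log V|\le\kappa'|\nabla\log P|+O(\lambda)=\sqrt8\,\kappa'+O(\lambda).$$
This is less than $2/h$ for small $\lambda$.

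As $R\to\infty$, the values of $V$ at the chosen points tend to $0$. By (\ref{eqlow}) and $r(1-r)\ge c_1$, all the linear forms defining $\mathcal C$ tend to infinity. Thus the images of the points tend to the origin of $\Delta^h$. This proves Theorem \ref{C}.
\end{para}

\begin{thebibliography}{OOSV}

\bibitem[BGST]{BGST} B.~Bakker, T.~W.~Grimm, C.~Schnell, J.~Tsimerman, \emph{Finiteness for self-dual classes in integral variations of Hodge structure}, \'Epijournal G\'eom.\ Alg\'ebrique (2023).

\bibitem[BKT]{BKT} B.~Bakker, B.~Klingler, J.~Tsimerman, \emph{Tame topology of arithmetic quotients and algebraicity of Hodge loci}, J.\ Amer.\ Math.\ Soc.\ 33 (2020), 917--939; erratum, 36 (2023).

\bibitem[BGH]{BGH} B.~Bastian, T.~W.~Grimm, D.~van de Heisteeg, \emph{Weak gravity bounds in asymptotic string compactifications}, JHEP 06 (2021), 162.

\bibitem[CRV]{CRV} J.~Calder\'on-Infante, I.~Ruiz, I.~Valenzuela, \emph{Asymptotic accelerated expansion in string theory and the Swampland}, JHEP 06 (2023), 129.

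\bibitem[CDK]{CDK} E.~Cattani, P.~Deligne, A.~Kaplan, \emph{On the locus of Hodge classes}, J.\ Amer.\ Math.\ Soc.\ 8 (1995), 483--506.

\bibitem[CK]{CK} E.~Cattani, A.~Kaplan, \emph{Degenerating variations of Hodge structure}, Ast\'erisque 179--180 (1989), 67--96.

\bibitem[CKS]{CKS} E.~Cattani, A.~Kaplan, W.~Schmid, \emph{Degeneration of Hodge structures}, Ann.\ of Math.\ 123 (1986), 457--535.

\bibitem[DM]{DM} L.~van den Dries, C.~Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J.\ Math.\ 85 (1994), 19--56.

\bibitem[GKP]{GKP} S.~B.~Giddings, S.~Kachru, J.~Polchinski, \emph{Hierarchies from fluxes in string compactifications}, Phys.\ Rev.\ D 66 (2002), 106006.

\bibitem[GLV]{GLV} T.~W.~Grimm, C.~Li, I.~Valenzuela, \emph{Asymptotic flux compactifications and the Swampland}, JHEP 06 (2020), 009.

\bibitem[KR]{KR} D.~E.~Kaplan, R.~Rattazzi, \emph{Large field excursions and approximate discrete symmetries from a clockwork axion}, Phys.\ Rev.\ D 93 (2016), 085007.

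\bibitem[Ka]{Ka} M.~Kashiwara, \emph{The asymptotic behavior of a variation of polarized Hodge structure}, Publ.\ RIMS 21 (1985), 853--875.

\bibitem[KNU]{KNU} K.~Kato, C.~Nakayama, S.~Usui, \emph{Logarithmic geometry and Frobenius, II}, arXiv preprint (2025).

\bibitem[Ku]{Ku} K.~Kurdyka, \emph{On gradients of functions definable in o-minimal structures}, Ann.\ Inst.\ Fourier 48 (1998), 769--783.

\bibitem[OOSV]{OOSV} G.~Obied, H.~Ooguri, L.~Spodyneiko, C.~Vafa, \emph{De Sitter space and the Swampland}, arXiv:1806.08362.

\bibitem[OPSV]{OPSV} H.~Ooguri, E.~Palti, G.~Shiu, C.~Vafa, \emph{Distance and de Sitter conjectures on the Swampland}, Phys.\ Lett.\ B 788 (2019), 180--184.

\bibitem[Sc]{Sc} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent.\ Math.\ 22 (1973), 211--319.

\end{thebibliography}

\end{document}
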